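# High-dimensional limits of compact homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak limits, in Gromov's space of pyramids, of homogeneous spaces $G/H$. Here $G$ is any compact semisimple Lie group with a bi-invariant metric of uniformly positive Ricci curvature, $H$ is any closed subgroup, and the invariant metric on $G/H$ is uniformly comparable to the normal one. Every limit is the product of a compact group and a Gaussian space, divided by a compact group of isometries. In large rank we compute the limit from the first eigenvalues of homogeneous vector bundles. In particular, all simply connected irreducible compact symmetric spaces of diverging rank have the same Gaussian limit. We also obtain the limits of Stiefel and Grassmann manifolds without growth conditions, and of full flag manifolds.

## 1. Introduction

Shioya and Takatsu [ST] proposed studying the weak limits of homogeneous manifolds whose dimension tends to infinity. Write $\Gamma_v^\infty$ for the infinite-dimensional Gaussian space of variance $v$. The following cases were known.

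* Scaled spheres converge to $\Gamma_1^\infty$, and projective spaces converge to its Hopf quotients (Shioya [S2], Kazukawa [Kz]).
* Scaled Stiefel manifolds of $n$-frames in $\mathbb F^N$ converge to $\Gamma_1^\infty$ if $n=o(N^{1/3})$. Grassmann and flag manifolds of fixed type converge to Gaussian quotients [ST].
* Very recently, Cacciatori, Shioya, Ursino and Yokota [CSUY] proved that $SO(N)$, $Spin(N)$, $SU(N)$ and $Sp(N)$, with scaled bi-invariant metrics, have Gaussian limits.

Each of these results concerns explicit families. We prove a structure theorem in which the group, the subgroup and the metric all vary.

### The spaces

Fix $\Lambda\ge1$. Let $G$ be a compact simply connected Lie group, and $b$ a bi-invariant metric on it with $\mathrm{Ric}_b\ge b/2$. The main example is $b_G=-\frac12(\text{Killing form})$. Let $H\subset G$ be any closed subgroup, possibly disconnected.

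We call $M=G/H$ **admissible** if it carries its invariant probability measure and an invariant Riemannian metric between $\Lambda^{-1}$ and $\Lambda$ times the metric induced by $b$. Extending by $b$ on $\mathfrak h$, we regard this metric as induced by a left-invariant, right-$H$-invariant metric $g$ on $G$ with
$$\Lambda^{-1}b\le g\le\Lambda b .$$

Every compact homogeneous Riemannian manifold with finite fundamental group is of the form $G/H$, and the metric induced by $b_G$ is admissible with $\Lambda=1$. Every symmetric space with $\mathrm{Ric}\ge1$ is also admissible with $\Lambda=1$.

### The limits

Consider the following data.

* A product $C=\prod_iC_i$ of compact simply connected simple Lie groups. Its finite subproducts $C_I$ carry left-invariant metrics for which the projections between them are Riemannian submersions.
* Finite-dimensional Euclidean spaces $V_\sigma$ and numbers $v_\sigma>0$, for $\sigma\in\Sigma$.
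* A closed subgroup $K\subset C\times\prod_\sigma O(V_\sigma)$ whose right translations on each $C_I$ are isometries.

Either index set may be empty. A **chart** is a finite product
$$Y=C_I\times V_{\sigma_1}\times\dots\times V_{\sigma_m},$$
with repetitions allowed. It carries the product of Haar measure and standard Gaussian measures, and the product metric with $v_{\sigma_j}|dy_j|^2$ on $V_{\sigma_j}$. The group $K$ acts by $k\cdot(c,y)=(ck^{-1},ky)$. We call the pyramid generated by all the $Y/K$ a **model** and denote it by
$$\Big(C\times\prod_{\sigma\in\Sigma}\Gamma^\infty_{v_\sigma}(V_\sigma)\Big)\Big/K .$$
Since the box metric is separable, a model is the limit of an increasing sequence of spaces $Y/K$. In particular the index sets can always be taken countable.

**Theorem A.** *Every weak limit of admissible spaces, with $\Lambda$ fixed, is a model. Conversely, every model is a weak limit of compact homogeneous Riemannian manifolds. If both index sets are finite, these manifolds can be taken admissible with a fixed $\Lambda$.*

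In large rank the limit is given by a formula. Let $M_N=G_N/H_N$ be admissible. For an irreducible real representation $\tau$ of $H_N$, let $\lambda_N(\tau)$ be the least positive eigenvalue of the Laplacian of $(G_N,g_N)$ on the $\tau$-isotypic subspace for right translations. For the trivial representation this is the spectral gap $\lambda_1(M_N)$.

Fix a nonprincipal ultrafilter $\omega$. Every subsequential limit is an $\omega$-limit for some $\omega$. A sequence of irreducible representations $\sigma_N:H_N\to O(d)$, with $d$ fixed, defines a representation $\sigma=\lim_\omega\sigma_N$ of $\mathbf H=\prod_NH_N$ on $V_\sigma=\mathbb R^d$. Put
$$v(\sigma)=\lim_\omega \frac1{\lambda_N(\sigma_N)} .$$

**Theorem B.** *Suppose the smallest rank of a simple factor of $G_N$ tends to infinity. Let $\Sigma$ be the set of equivalence classes of such $\sigma$ with $v(\sigma)>0$. Let $K$ be the closure of the image of $\mathbf H$ in $\prod_\Sigma O(V_\sigma)$. Then*
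$$\lim_\omega M_N=\Big(\prod_{\sigma\in\Sigma}\Gamma^\infty_{v(\sigma)}(V_\sigma)\Big)\Big/K .$$
*This limit is a Gaussian space $\Gamma_v^\infty$, $v\geq 0$, if and only if $v(\sigma)\le v(\mathrm{triv})$ for all $\sigma$. In that case $v=\lim_\omega1/\lambda_1(M_N)$.*

Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, and $\beta=\dim_{\mathbb R}\mathbb F$. Give the Stiefel manifold $V^{\mathbb F}_{N,n}$ the Frobenius distance, chordal or intrinsic. Give the Grassmannian $G^{\mathbb F}_{N,n}$ the quotient distance.

**Corollary C.**

1. *Simply connected irreducible compact symmetric spaces with $\mathrm{Ric}=1$ and rank tending to infinity converge to $\Gamma^\infty_{1/2}$.*
2. *If $\min(n,N-n)\to\infty$, then $\sqrt{\beta N}\,G^{\mathbb F}_{N,n}\to\Gamma^\infty_{1/2}$. Hence $\Gamma_1^\infty(\mathbb F^n)/U^{\mathbb F}(n)\to\Gamma^\infty_{1/2}$ as $n\to\infty$.*
3. *If $1\le n<N$ and $n/N\to\alpha\in[0,1]$, then $\sqrt{\beta N}\,V^{\mathbb F}_{N,n}\to\Gamma^\infty_{2/(2-\alpha)}$.*
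4. *The full flag manifolds $SU(N)/T$, with the metric induced by $b_{SU(N)}$, converge to the $\ell^2$-product of countably many copies of the Hopf quotient $\Gamma_1^\infty(\mathbb C)/U(1)$.*

Parts 2 and 3 answer two questions left open in [ST]. In particular, the limit $\Gamma_1^\infty$ found there persists exactly when $n=o(N)$. By the limit formula of [OS], the observable diameters in parts 1–3 converge to $2\sqrt v\,\Phi^{-1}(1-\kappa/2)$, where $v$ is the stated variance and $\Phi$ is the normal distribution function.

Theorems A and B do not cover groups with a torus factor, or metrics of unbounded distortion. The next statement needs no restriction, and it proves the conjecture in the introduction of [ST]. Related results are in [Fu] for box limits and in [Sc] for groups.

**Proposition D.** *If compact homogeneous Riemannian manifolds converge weakly to an mm-space, that space is compact. In particular it is not an abstract Wiener space with its Banach norm.*

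### Method and credits

We show that low-frequency functions on $G_N$ are asymptotically functions of the small simple factors and of a Gaussian Hilbert space of "primitive" polynomials. Gradients of primitive polynomials have asymptotically constant inner products for every admissible metric. The group $\mathbf H$ acts linearly on the Gaussian space, and invariant functions depend only on its finite-dimensional subrepresentations. This produces $K$.

Decompositions of polynomials into asymptotically Gaussian ones go back to [Ka, DS, HMP]. For one classical group with its bi-invariant metric, a Haar–Gaussian comparison and a Fock space description of the limit are used in [CSUY]. Our comparison combines Weingarten calculus [CS] with the replacement argument of [MOO].

## 2. Tools

We follow [Gr, S1] for mm-spaces and pyramids. Let $\mathcal M(X;m,R)$ be the set of laws of 1-Lipschitz maps $X\to([-R,R]^m,\ell^\infty)$. For a pyramid, take the union over its members. These sets determine the pyramid. Weak convergence is equivalent to their Hausdorff convergence in the Prokhorov metric for all $m,R$ [OS, Lemma 3.6].

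Consequently, a sequence of closed Euclidean submanifolds whose reach tends to infinity has the same limits for the chordal and intrinsic distances. The same holds for their quotients by compact groups of Euclidean isometries.

Throughout, $\|\cdot\|$ is the $L^2$ norm, $L\ge0$ is the Laplacian, and $P_t=e^{-tL}$. In Sections 2 and 4–6, limits in $N$ are taken along $\omega$.

**Lemma 1.** *Let $X_N$ be complete weighted manifolds of mass one with Bakry–Émery Ricci curvature at least $-\kappa$, where $\kappa\geq0$. Let $f_N:X_N\to[-R,R]$ be smooth, and suppose $w_N=(|\nabla f_N|-1)_+$ tends to $0$ in $L^2$. Then there are 1-Lipschitz functions $\hat f_N:X_N\to[-R,R]$ with $\|\hat f_N-f_N\|\to0$.*

*Proof.* Fix $t>0$. The Bakry–Émery gradient bound [BGL] and Wang's dimension-free Harnack inequality [Wa] give
$$|\nabla P_tf_N|\le e^{\kappa t}(1+P_tw_N),\qquad (P_tw_N(z))^2\le P_t(w_N^2)(x)\,e^{c(\kappa,t)d(x,z)^2}.$$
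The set $B_N=\{P_t(w_N^2)\le\|w_N\|\}$ has measure at least $1-\|w_N\|$. On its $2R$-neighbourhood, $P_tw_N\to0$ uniformly. Since $|P_tf_N|\le R$, the restriction of $P_tf_N$ to $B_N$ is $e^{\kappa t}(1+o(1))$-Lipschitz.

Divide by this constant, extend by McShane's theorem, and truncate to $[-R,R]$. Since $\|P_tf_N-f_N\|\le\sqrt t\,\|\nabla f_N\|$, the result is within $\sqrt t+R\kappa t+o(1)$ of $f_N$. Let $t\to0$. ∎

**Lemma 2.** *Let $x_N$ be vectors in orthogonal representations of $H_N$. Suppose $\|h_Nx_N-x_N\|\to0$ for every $(h_N)\in\mathbf H$. Then the $H_N$-average of $x_N$ differs from $x_N$ by $o(1)$.*

*Proof.* Choose $h_N$ to maximize $\|h_Nx_N-x_N\|$. ∎

## 3. Polynomials on a compact group

Write $G=\prod_iS_i$ with $S_i$ simple. Then $b=\bigoplus_i s_i^{-1}b_{S_i}$ with all $s_i\ge1$. Implicit constants in this section depend only on $\Lambda$ and on the parameters $k,p,r$ in the statements.

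For each simple $S$ we choose a faithful real representation $S\to E_S$. Here $E_S$ is a Euclidean space of matrices on which $S\times S$ acts orthogonally. We also choose a size $n(S)$ and weights for the coordinates of $E_S$.

* For $Spin(n)$ with $n\ge7$, and for $SU(n)$ and $Sp(n)$ with $n\ge2$, put $n(S)=n$. Use the standard representation in $M_n(\mathbb F)$, with inner product $\beta n\operatorname{Re}\operatorname{tr}X^*Y$ and coordinates of weight 1.
* For $Spin(n)$, add an orthogonal summand for the full spin representation, with coordinates of weight $n$.
* For exceptional $S$, put $n(S)=1$ and use any faithful representation, with coordinates of weight 1.

In $E=\bigoplus_iE_{S_i}$, multiply the weights of the $i$th summand by $\lceil s_i\rceil$. "Degree" means weighted degree.

Let $A_k$ be the space of restrictions to $G$ of polynomials of degree at most $k$, and let $W_k=A_k\ominus A_{k-1}$. These spaces are bi-invariant, so $L$ preserves them. We have
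$$L^2(G)=\bigoplus_kW_k,\qquad W_k=\bigoplus_{\sum k_i=k}\ \bigotimes_iW_{k_i}(S_i).$$
Let $\mathbb E_i$ denote integration over $S_i$. Put $\partial_i=1-\mathbb E_i$, $n_i=n(S_i)$, and
$$\delta(f)=\max_i n_i^{-1/2}\|\partial_if\| .$$

**Lemma 3.**

(a) *For $f\in A_k$ and $p<\infty$, we have $\|Lf\|\lesssim\|f\|$ and $\|f\|_p\lesssim\|f\|$. On $A_k^\perp$ we have $L\ge a_k>0$, where $a_k$ depends only on $k,\Lambda$ and $a_k\to\infty$.*

(b) *If $G$ is simple and classical of size $n$, and $g=b=b_G$, then the eigenvalues of $L$ on $W_k$ are $k+O(1/n)$.*

(c) *For $f\in A_k$, we have $\sum_i\|\partial_if\|^2\le k\|f\|^2$. Moreover $\|\xi f\|\lesssim|\xi|_b\,\delta(f)$ for every left- or right-invariant vector field $\xi$.*

*Proof.* We use a standard consequence of the Casimir formula; see [CSUY, Proposition 4.1]. Suppose an irreducible representation of $SO(n)$, $SU(n)$ or $Sp(n)$ first occurs in the $l$th real tensor power of $\mathbb F^n$. For the metric $\frac{\beta n}2\operatorname{Re}\operatorname{tr}X^*Y$, its eigenvalue is at least $l/2$, and is within $3l^2/n$ of $l$ if $n>2l$. This metric is $(1+O(1/n))b_S$, which proves (b).

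A spinorial highest weight is the sum of a dominant weight of $SO(n)$ and the highest weight of a spin or half-spin representation. Its Casimir eigenvalue is at least the sum of the two eigenvalues, and the second is at least $n/8$ for $b_S$. Only finitely many simple groups have size below a given bound. Hence bounded degree is equivalent to bounded eigenvalue, uniformly over all $(S,b_S)$.

This equivalence extends to $(G,b)$, because a nontrivial factor contributes at least $s_i/2$ to the eigenvalue and at least $s_i$ to the degree. It extends to $g$ by comparison of Dirichlet forms, which also gives $a_0\ge1/(2\Lambda)$. The $L^p$ bound follows from hypercontractivity of the heat semigroup of $b$ [BGL]. This proves (a).

For (c), decompose $f=\sum_Bf_B$ orthogonally, where $f_B$ depends only on the variables in $B$ and has mean zero in each of them. Only sets with $|B|\le k$ occur. This gives the first inequality, and also $\|\xi f\|^2\le k\sum_i\|\xi_i\partial_if\|^2$, where $\xi_i$ is the $i$th component of $\xi$.

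It remains to see that $\xi_i$ has norm $\lesssim n_i^{-1/2}|\xi_i|_b$ on $A_k$. If $s_i>k$, it acts as zero. If $s_i\le k<n_i$, its eigenvalues are bounded by $k$ times its operator norm on $\mathbb F^{n_i}$, which gives the bound. Only finitely many groups remain. ∎

Give $\mathbb R[E]$ the Fock inner product $\langle p,q\rangle=(p(\partial)q)(0)$. Let $Z$ be a standard Gaussian vector in $E$. Wick ordering $p\mapsto{:}p{:}=e^{-\Delta/2}p$ is an isometry into $L^2$ of the law of $Z$ [Ja].

Let $\mathfrak a$ be the graded ideal spanned by the top-degree parts of polynomials vanishing on $G$. Write $\mathfrak a^\perp=\bigoplus_k\mathrm{Har}_k$. Restriction followed by projection maps the homogeneous polynomials of degree $k$ onto $W_k$, with kernel $\mathfrak a_k$. It therefore gives an isomorphism $\rho:\mathrm{Har}_k\to W_k$.

Let $J:W_k\to\mathrm{Har}_k$ be the inverse of the isometric factor in the polar decomposition of $\rho$. The map $J$ is $G\times G$-equivariant. Like $\rho$, it is the tensor product of the corresponding maps $J_i$ for the factors. Put $\tilde f={:}Jf{:}(Z)$.

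**Lemma 4.** *If $f_1,\dots,f_r\in A_k$ have norm at most 1, then*
$$\Big|\mathbb E\prod_jf_j-\mathbb E\prod_j\tilde f_j\Big|\lesssim\max_j\delta(f_j).$$
*For $r=3$, the maximum can be replaced by the minimum.*

*Proof.* **One factor.** We first prove that, for $G=S$ of size $n$,
$$\Big|\mathbb E\prod_j f_j-\mathbb E\prod_j\tilde f_j\Big|\lesssim n^{-1}\prod_j\|f_j\|.\tag{1}$$
For bounded $n$ this follows from Hölder's inequality and hypercontractivity. So let $n$ be large. Then $S$ is classical, no spin coordinates occur, and we may use ordinary degrees.

Regard $V=\mathbb F^n$ as a real Euclidean space. The invariants in $V\otimes V$ have an orthonormal basis $u_\epsilon$, given by the forms $(\beta n)^{-1/2}\langle v,w\epsilon\rangle$, where $\epsilon$ runs over the standard real basis of $\mathbb F$. For a pairing $\pi$ of $\{1,\dots,m\}$ with a label $\epsilon$ on each pair, let $u_\pi\in V^{\otimes m}$ be the corresponding tensor product.

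By the first fundamental theorem of invariant theory, the $u_\pi$ span the invariants when $m<n$. Their Gram matrix is $\mathrm{Id}+O(1/n)$: different labellings of one pairing are orthogonal, and two different pairings form at most $m/2-1$ loops. For Haar-distributed $x$, the operator $\mathbb Ex^{\otimes m}$ is the projection onto the invariants. Also $x$ and $Z$ have the same covariance, by irreducibility of $M_n(\mathbb F)$ under $S\times S$. Together with Wick's formula, this gives
$$\mathbb Ex^{\otimes m}=\sum_{\pi,\pi'}\big(\mathbf 1_{\pi=\pi'}+O(1/n)\big)u_\pi u_{\pi'}^\top,\qquad \mathbb EZ^{\otimes m}=\sum_\pi u_\pi u_\pi^\top.\tag{2}$$

Write $p\in\mathrm{Har}_l$ as $p(X)=\operatorname{tr}(T^\top X^{\otimes l})$, with $T\in\mathrm{Sym}^lM_n(\mathbb F)\subset\mathrm{End}(V^{\otimes l})$. Its Fock norm is $\sqrt{l!}\,n^{-l/2}\|T\|_{HS}$. The entries of $X^\top X$ and $XX^\top$ lie in $\mathfrak a$. So contracting two input legs, or two output legs, of $T$ with any $u_\epsilon$ gives zero. Likewise $|X|^2\in\mathfrak a$ gives $\Delta p=0$, so ${:}p{:}=p$.

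Take $r$ such polynomials $p_j$, of total degree $m$, and consider $u_\pi^\top(T_1\otimes\dots\otimes T_r)u_{\pi'}$. It vanishes if a pair joins two legs of the same $T_j$. Otherwise it is $(\beta n)^{-m/2}$ times a complete contraction of the $T_j$ through orthogonal maps, without self-contractions. Repeated Cauchy–Schwarz bounds it by
$$(\beta n)^{-m/2}\prod_j\|T_j\|_{HS}\le\prod_j\|p_j\|.$$
Thus (2) yields
$$\Big|\mathbb E\prod_j p_j(x)-\mathbb E\prod_j p_j(Z)\Big|\lesssim n^{-1}\prod_j\|p_j\|.\tag{3}$$

When $p\in\mathrm{Har}_l$ is integrated against a monomial of lower degree, every pairing joins two legs of $T$. Hence $\rho p=p|_S$. The case $r=2$ of (3) gives $\rho^*\rho=\mathrm{Id}+O(1/n)$, so $\|\rho Jf-f\|\lesssim\|f\|/n$. Now (3), Hölder's inequality and Lemma 3(a) give (1).

**Several factors.** Apply the maps $f\mapsto{:}J_if{:}$ one variable at a time. At step $i$, fix the other variables, write each current function as $\mathbb E_iF_j+\partial_iF_j$, and expand the product.

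Terms with at most two factors $\partial_iF_j$ keep their expectation, since the replacement is an isometry fixing constants. Apply (1) to the other terms. Then integrate over the remaining variables, using Hölder's inequality and hypercontractivity. The latter is uniform because a mixed Haar–Gaussian product has Bakry–Émery curvature at least $1/2$.

The total error is at most a constant times
$$\sum_{j_1<j_2<j_3}\ \sum_in_i^{-1}\|\partial_if_{j_1}\|\,\|\partial_if_{j_2}\|\,\|\partial_if_{j_3}\|.$$
By Lemma 3(c) and Cauchy–Schwarz, the inner sum is at most $k\min_l\delta(f_{j_l})$. ∎

## 4. The Gaussian structure of the ultraproduct

Let $M_N=G_N/H_N$ be admissible. Let $\Omega$ be the Loeb ultraproduct [Lo] of the probability spaces $G_N$. Measurable maps $f_N$ from $G_N$ to a fixed manifold, with tight laws, define a random variable $f=\lim f_N$ on $\Omega$. Its law is the limit of the laws. The group $\mathbf G=\prod_NG_N$ acts on $\Omega$ on both sides, preserving the measure. We write $R_hf(x)=f(xh)$.

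Let $\mathcal A_k$ and $\mathcal W_k$ consist of the limits of $L^2$-bounded sequences in $A_k(G_N)$ and $W_k(G_N)$. By Lemma 3(a), all moments pass to the limit. So these spaces are Hilbert ultraproducts, closed in $L^2(\Omega)$, and $L$ acts boundedly on each. We always choose representing sequences in the corresponding spaces $A_k$ or $W_k$.

An **atom** is a sequence of indices $i=(i_N)$, modulo $\omega$, with $n_{i_N}$ and $s_{i_N}$ bounded. For $\omega$-most $N$, the factor $S_{i_N}$ is then a fixed group $C_i$. The projections define independent Haar-distributed variables $c_i:\Omega\to C_i$. For a finite set $I$ of atoms, the quotient metrics of $g_N$ on $C_I$ converge to a left-invariant metric. These limit metrics are compatible with the projections, and they are right-invariant under the image of $\mathbf H$.

For $k\ge1$, call $q\in\mathcal W_k$ **primitive** if it is orthogonal to

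* every product $ff'$ with $f\in\mathcal A_j$, $f'\in\mathcal A_{k-j}$ and $0<j<k$, and
* every $L^2$ function of a single $c_i$.

Let $\mathcal H_k$ be the space of primitive elements. Let $\mathcal H^0$ be the algebraic sum of the $\mathcal H_k$, and $\mathcal H$ its closure. These spaces are invariant under both actions of $\mathbf G$.

For $f\in W_k$, put $\|f\|_*=\sup\langle Jf,pp'\rangle$. The supremum is over homogeneous polynomials $p,p'$ of Fock norm at most 1, whose degrees are positive and sum to $k$. For $k=1$, put $\|f\|_*=0$. Both $\delta$ and $\|\cdot\|_*$ are translation-invariant seminorms.

**Lemma 5.** *An element $q\in\mathcal W_k$ is primitive if and only if $\delta(q_N)\to0$ and $\|q_N\|_*\to0$.*

*Proof.* Suppose $q$ is primitive and $\lim\delta(q_N)>0$. The maximizing indices have bounded size and satisfy $s_{i_N}\le k$. So they form an atom $i$ with $\lim\|\partial_iq_N\|>0$.

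Expand $\partial_iq_N$ in orthonormal bases of $W_j(C_i)$, $1\le j\le k$. Its limit is a finite sum of terms $\phi(c_i)f'$, with $\phi\in W_j(C_i)$ and $f'\in\mathcal W_{k-j}$. Each term is orthogonal to $q$. Hence $\|\partial_iq_N\|^2=\langle q_N,\partial_iq_N\rangle\to0$, a contradiction.

Now assume $\delta(q_N)\to0$. Integrating out any finite set of atoms does not change the limit of $q_N$. So $q$ is independent of the atoms, and being centred it is orthogonal to their functions.

Since $Jq_N$ is orthogonal to the ideal $\mathfrak a$, we may take $p=Jf$ and $p'=Jf'$ in the definition of $\|q_N\|_*$. Here $f\in W_j$ and $f'\in W_{k-j}$ have norm at most 1. The polynomial ${:}p{:}\,{:}p'{:}-{:}pp'{:}$ has degree less than $k$. Lemma 4 therefore gives
$$\langle Jq_N,Jf\,Jf'\rangle=\mathbb E[\tilde q_N\tilde f\tilde f']=\mathbb E[q_Nff']+O(\delta(q_N)).$$
Thus $\|q_N\|_*\to0$ exactly when $q$ is orthogonal to all the products. ∎

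**Proposition 6.** *The space $\mathcal H$ is a Gaussian Hilbert space, independent of the atoms. Every element of $\bigcup_k\mathcal A_k$ is measurable for the $\sigma$-field $\mathcal F$ generated by $\mathcal H$ and the atoms.*

*Proof.* Independence follows by integrating out atoms as above, for finitely many primitive elements at once.

Let $q\in\mathcal H^0$. By Lemmas 4 and 5, the moments of $q_N$ and $\tilde q_N$ have the same limits. Decompose $\tilde q_N$ into its finitely many Wiener chaos components, with symmetric coefficient tensors $T\in E^{\otimes l}$. These tensors have bounded norm.

By Lemma 5, the operator norm of $T:E^{\otimes j}\to E^{\otimes(l-j)}$ tends to zero for $0<j<l$. To see this, split the test polynomials into their weighted-homogeneous parts. So the contractions satisfy
$$\|T\otimes_jT\|\le\|T\|_{op}\|T\|_{HS}\to0.$$
The theorems of Nualart–Peccati and Peccati–Tudor [NP, PT] state that chaos variables of fixed orders, with convergent covariances and vanishing contractions, are asymptotically jointly Gaussian. Hence $q$ is a centred Gaussian variable.

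We prove measurability by induction on $k$. The space $\mathcal W_k\ominus\mathcal H_k$ is the closed span of the projections to $\mathcal W_k$ of the products $ff'$ and of the functions of single atoms. The projection of $ff'$ differs from $ff'$ by an element of $\mathcal A_{k-1}$. The projection of a function of $c_i$ is again a function of $c_i$. Both are $\mathcal F$-measurable. ∎

The next proposition identifies the metric.

**Proposition 7.** *The operators $L$ and $L^{-1}$ preserve each $\mathcal H_k$. For $q,q'\in\mathcal H^0$ and left-invariant fields $\xi_N$ of bounded length,*
$$\langle\nabla q_N,\nabla q'_N\rangle\to\langle Lq,q'\rangle,\qquad \xi_Nq_N\to0\qquad\text{in }L^2.\tag{4}$$
*If $U,U'\subset\mathcal H^0$ are finite-dimensional, then some left translate of $U$ is orthogonal to $U'$.*

*Proof.* We have $P_t=\int R_h\,d\nu_t(h)$, where $\nu_t$ is the heat kernel measure at the identity. So $P_t$ increases neither $\delta$ nor $\|\cdot\|_*$, and it preserves $\mathcal H_k$. On $\mathcal W_k$ the operator $L$ is self-adjoint, bounded, and at least $a_0$. Hence $L$ and $L^{-1}$ also preserve $\mathcal H_k$. The second limit in (4) follows from Lemma 3(c).

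For the first limit, we may assume $q=q'$ by polarization. Fix $t>0$ and put
$$u_h=R_hq_N-P_tq_N,\qquad \Theta_t=P_t(q_N^2)-(P_tq_N)^2=\int u_h^2\,d\nu_t(h).$$
For any sequences $h_N,h_N'$, the limits of $u_{h_N}$ and $u_{h'_N}$ lie in $\mathcal H^0$, so they are jointly Gaussian. Since the sequences are arbitrary,
$$\mathrm{Cov}(u_h^2,u_{h'}^2)=2\langle u_h,u_{h'}\rangle^2+o(1)\quad\text{uniformly in }h,h'.\tag{5}$$

For $w\in L^2(G_N)$, let $\phi(h)=\langle R_hq_N,w\rangle$. Then $P_s\phi(h)=\langle R_hP_sq_N,w\rangle$. By Lemma 3(c), $|\nabla P_s\phi|\lesssim\delta(q_N)\|w\|$ everywhere. Hence
$$\int\langle u_h,w\rangle^2d\nu_t(h)=\mathrm{Var}_{\nu_t}\phi=2\int_0^tP_s\big(|\nabla P_{t-s}\phi|^2\big)(e)\,ds\lesssim t\,\delta(q_N)^2\|w\|^2 .$$
Taking $w=u_{h'}$ and integrating (5), we get $\mathrm{Var}\,\Theta_t\to0$.

Lemma 3(a), applied to $q_N$ and $q_N^2$, gives
$$\big\|\Theta_t/(2t)-|\nabla q_N|^2\big\|=O(t)$$
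uniformly in $N$. Letting $t\to0$, we obtain $\mathrm{Var}\,|\nabla q_N|^2\to0$. The mean of $|\nabla q_N|^2$ is $\langle Lq_N,q_N\rangle$, so (4) follows.

Finally, the function $h\mapsto\langle q_N(h\,\cdot),q_N'\rangle$ has Haar mean zero and gradient $O(\delta(q_N))$. By the Poincaré inequality, its $L^2$ norm tends to zero. Sum the squares of these functions over bases of $U$ and $U'$, and choose $h_N$ minimizing the sum. ∎

## 5. Proof of Theorem A

Let $\mathbf H$ act by right translations. This action commutes with $L$ and with left translations.

Let $\Sigma$ be the set of types of finite-dimensional irreducible $\mathbf H$-subspaces of $\mathcal H$. Let $\mathcal H_\sigma$ be the closed isotypic component of type $\sigma$. It is the orthogonal sum of the $L$-invariant spaces $\mathcal H_\sigma\cap\mathcal H_k$. Define
$$1/v_\sigma=\inf\operatorname{spec}(L|_{\mathcal H_\sigma})\ge a_0 .$$
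Let $C$ be the product of the groups $C_i$ over all atoms. Let $K$ be the closure of the image of $\mathbf H$ in $C\times\prod_\Sigma O(V_\sigma)$. We show that $\lim M_N$ is the resulting model.

Take a finite set $I$ of atoms and mutually orthogonal irreducible subspaces $U_1,\dots,U_m$ of types $\sigma_1,\dots,\sigma_m$, each contained in some $\mathcal H_k$. Their orthonormal bases $(q_a)$ define a map to a chart,
$$\Psi=\lim\Psi_N=(c_I,(q_a)):\Omega\to Y.$$
By Proposition 6, the law of $\Psi$ is the measure $\mu_Y$ of the chart. For each $h\in\mathbf H$, we have $\Psi(xh^{-1})=h\cdot\Psi(x)$ almost surely.

### The limit is contained in the model

Let $f_N:M_N\to[-R,R]$ be 1-Lipschitz. Lift these functions to $G_N$ and put $f=\lim f_N$. The squared distance from $f_N$ to $A_k$ is at most $1/a_k$. So $f$ is $\mathcal F$-measurable. It is also $\mathbf H$-invariant.

Let $\mathcal F_0$ be generated by the atoms and the spaces $\mathcal H_\sigma$. Put $\mathcal H'=\mathcal H\ominus\bigoplus_\sigma\mathcal H_\sigma$. The Wiener chaos decomposition gives an equivariant isomorphism
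$$L^2(\mathcal F)=\bigoplus_{l\ge0}\mathrm{Sym}^l\mathcal H'\otimes L^2(\mathcal F_0).$$
An invariant vector in a summand with $l\ge1$ defines a Hilbert–Schmidt intertwiner $T$ with values in $\mathcal H'$. If $T\neq0$, then $TT^*$ has a nonzero finite-dimensional eigenspace. This eigenspace is invariant, contrary to the definition of $\mathcal H'$.

Hence $f$ is $\mathcal F_0$-measurable. By martingale convergence, $f$ is an $L^2$ limit of conditional expectations $\mathbb E[f\mid\Psi]=F\circ\Psi$, with $\Psi$ as above.

We claim that each such $F$ is 1-Lipschitz on $Y$. Let $(\eta,z)$ be a vector field on $Y$, with $\eta$ left-invariant on $C_I$ and $z=(z_a)$ constant. Let $\xi_N$ be the horizontal lift of $\eta$ to $G_N$, which is left-invariant. Put
$$u=L^{-1}\sum_az_aq_a,\qquad X_N=\xi_N+\nabla u_N .$$
By (4), we have the following convergences in $L^2$:
$$d\Psi_N(X_N)\to(\eta,z),\qquad |X_N|^2\to|\eta|^2+\langle Lu,u\rangle\le|(\eta,z)|_Y^2 .$$
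The last inequality holds because $L^{-1}\le v_\sigma$ on $\mathcal H_\sigma$. Also, $\operatorname{div}X_N=-Lu_N$ has limit $-\sum_az_aq_a$.

For $0\le\varphi\in C_c^\infty(Y)$, integration by parts on $G_N$ now gives
$$-\int_YF\,\big(\partial_{(\eta,z)}\varphi-(z\cdot y)\varphi\big)\,d\mu_Y=\lim\mathbb E\big[(X_Nf_N)\,\varphi(\Psi_N)\big]\le|(\eta,z)|_Y\int_Y\varphi\,d\mu_Y .$$
So $\partial_{(\eta,z)}F\le|(\eta,z)|_Y$ in the sense of distributions, for every $(\eta,z)$. This proves the claim.

The continuous representative of $F$ takes values in $[-R,R]$. It is invariant under $\mathbf H$, and hence under $K$. For finitely many sequences $f_N$ we can use a common $\Psi$. Thus every measurement of $\lim M_N$ is a limit of measurements of spaces $Y/K$.

### The model is contained in the limit

Fix a chart $Y$ and $\varepsilon>0$. The spectral subspaces of $L$ are $\mathbf H$-invariant. So each $\sigma_j$ has a copy $U_j$, in some $\mathcal H_k$, on which
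$$\langle Lq,q\rangle\le(1+\varepsilon)^2\|q\|^2/v_{\sigma_j}.$$
Using Proposition 7, translate these copies successively on the left so that $U_j\perp U_l+LU_l$ for $l<j$. Let $\Psi_N:G_N\to Y$ be the corresponding maps.

Let $F:Y\to[-R,R]$ be $K$-invariant and 1-Lipschitz. We may assume that $F$ is smooth, by left convolution on $C_I$ and radial mollification on each $V_{\sigma_j}$. By (4), the functions $f_N=F\circ\Psi_N/(1+\varepsilon)$ satisfy $\|(|\nabla f_N|-1)_+\|\to0$.

For some fixed $k$, all the $f_N$ factor through $G'_N=\prod_{s_i\le k}S_i$. Give $G'_N$ the quotient metric, which is left-invariant and within a factor $\Lambda$ of $b$. In an orthonormal basis $(e_a)$, the Ricci formula [Be, 7.38] reads
$$\mathrm{Ric}(\xi,\xi)=-\tfrac12\operatorname{tr}(\mathrm{ad}\,\xi)^2-\tfrac12\|\mathrm{ad}\,\xi\|_{HS}^2+\tfrac14\sum_{a,a'}\langle[e_a,e_{a'}],\xi\rangle^2 .$$
The first and last terms are nonnegative, and $\|\mathrm{ad}\,\xi\|^2_{HS}\le2k\Lambda^2|\xi|_b^2$. So $\mathrm{Ric}\ge-k\Lambda^3$ on $G_N'$.

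Lemma 1 therefore gives 1-Lipschitz functions $\hat f_N$ on $G_N$ with limit $F\circ\Psi/(1+\varepsilon)$. This limit is $\mathbf H$-invariant. By Lemma 2, the $H_N$-averages of $\hat f_N$ have the same limit. These averages are 1-Lipschitz functions on $M_N$.

Apply this to each component of a measurement of $Y/K$, and let $\varepsilon\to0$. This proves the first assertion of Theorem A.

### The converse

We follow the projection method of [ST]. Suppose both index sets are finite. Let $\mathbb R^n=\bigoplus_\sigma V_\sigma$, and let $Q$ act as $v_\sigma$ on $V_\sigma$. Put
$$\mathcal S_N=\{X\in\mathbb R^{N\times n}:X^\top X=NQ\},$$
with $K$ acting on the rows. For large $N$, the manifold $(C\times\mathcal S_N)/K$ is homogeneous under $C\times Spin(N)$. It is admissible with $\Lambda$ independent of $N$.

Projection onto a fixed number of rows is 1-Lipschitz and equivariant. Its law converges to that of independent $N(0,Q)$ vectors, by the Maxwell–Boltzmann law for Stiefel manifolds (see [ST]). So every limit contains the model.

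For the other inclusion, $\mathcal S_N$ is a linear image of a Stiefel manifold, so it has reach at least $c\sqrt N$ [Fe, 4.19]. A matrix with independent $N(0,Q)$ rows lies within $N^{1/4}$ of $\mathcal S_N$ with probability tending to one. On this neighbourhood, the nearest-point projection is $(1+o(1))$-Lipschitz for the chordal distance [Fe, 4.8]. It is $O(N)\times K$-equivariant, so it sends the conditioned Gaussian measure to the invariant measure and descends to the quotients. Hence every limit is contained in the model.

A general model is a weak limit of models with finite index sets. A diagonal argument completes the proof. ∎

## 6. Proof of Theorem B

There are no atoms, and $\delta(q_N)\to0$ for every bounded sequence. We must identify the types and the numbers $v_\sigma$ of Section 5.

**The types.** Let $U\subset\mathcal H_k$ be finite-dimensional and irreducible. Represent an orthonormal basis of $U$ by orthonormal vectors in $W_k(G_N)$, and let $\Pi_N$ be the projection onto their span. By Lemma 2, the $H_N$-average of $\Pi_N$ is within $o(1)$ of $\Pi_N$ in Hilbert–Schmidt norm. Its spectral subspace for $(1/2,\infty)$ is $H_N$-invariant, has dimension $\dim U$, and converges to $U$. It is irreducible for $\omega$-most $N$, since $U$ is. So every type in $\mathcal H$ has the form $\lim\sigma_N$.

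Conversely, every such limit of irreducible representations is irreducible. Indeed, by Lemma 2, an invariant orthogonal projection is a limit of symmetric intertwiners, and these are scalars.

**The lower bound for $1/v_\sigma$.** Apply Lemma 2 to intertwiners. It shows that every copy of $\sigma=\lim\sigma_N$ in $\mathcal H_k$ is a limit of copies of $\sigma_N$ in $W_k$. Hence $1/v_\sigma\ge\lim\lambda_N(\sigma_N)$.

**The upper bound.** Suppose $\lambda=\lim\lambda_N(\sigma_N)<\infty$. By Lemma 3(a), there is a fixed $k\ge1$ such that, for $\omega$-most $N$, the space $U_N\subset W_k$ of $\sigma_N$-isotypic eigenfunctions with eigenvalue $\lambda_N(\sigma_N)$ is nonzero. This space is left-invariant. We find unit vectors $q_N\in U_N$ with $\|q_N\|_*\to0$.

For $0<j<k$ and $f\in W_k$, define $T_f:\mathrm{Har}_{k-j}\to\mathrm{Har}_j$ by $\langle T_fp',p\rangle=\langle Jf,pp'\rangle$. Then $\|T_f\|_{HS}\lesssim\|f\|$.

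Let $f_1,\dots,f_m$ be an orthonormal basis of $U_N$, and put $T_a=m^{-1/2}T_{f_a}$. The positive operators $B=\sum_aT_aT_a^*$ and $B'=\sum_aT_a^*T_a$ have bounded trace and commute with the left action of $G_N$. The spaces on which they act contain no nonzero invariant vectors. So their eigenvalues have multiplicity at least the minimal dimension of a nontrivial representation of $G_N$, which tends to infinity. Therefore $\operatorname{tr}B^2\to0$ and $\operatorname{tr}B'^2\to0$.

Let $q=m^{-1/2}\sum_a\pm f_a$, with independent random signs. Expanding, and using $|\operatorname{tr}(T_aT_b^*)^2|\le\|T_aT_b^*\|_{HS}^2$, we get
$$\mathbb E\|T_q\|_{op}^4\le\mathbb E\operatorname{tr}(T_qT_q^*)^2\le\operatorname{tr}B^2+2\operatorname{tr}B'^2\to0 .$$
Summing over $j$ and choosing the signs gives the required $q_N$.

By Lemma 5, the limit $q$ is primitive, and $Lq=\lambda q$. Each $q_N$ lies in an orthogonal sum of at most $\dim\sigma$ copies of $\sigma_N$, so $q\in\mathcal H_\sigma$. Thus $\sigma$ occurs in $\mathcal H$ and $v_\sigma=v(\sigma)$. This proves the formula for the limit.

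**The Gaussian criterion.** Put $v_1=v(\mathrm{triv})$. The model contains $\Gamma^\infty_{v_1}$ and is contained in $\Gamma^\infty_{\sup v(\sigma)}$. This proves sufficiency.

For necessity we compare variances with tails, as in [SY]. Suppose the limit is $\Gamma_v^\infty$. Every 1-Lipschitz function on $M_N$ has variance at most $1/\lambda_1(M_N)$, so $v\le v_1$. On the other hand, $\sqrt{v(\sigma)}\,|y|$ is an invariant 1-Lipschitz function on the chart $V_\sigma$. Its tail at $r$ is $\exp(-(1+o(1))r^2/2v(\sigma))$. Gaussian concentration in $\Gamma_v^\infty$ forces $v(\sigma)\le v$. ∎

## 7. Proof of Corollary C

Each limit found below is independent of $\omega$, so the whole sequence converges. We regard homogeneous spaces of $SO(N)$ as homogeneous spaces of $Spin(N)$.

**Parts 1 and 2.** By Theorem B and Lemma 3, the classical groups with the metric $b_G$ converge to $\Gamma_1^\infty$. This recovers the group limits of [CSUY]. The metric with $\mathrm{Ric}=1$ is $b_G/2$, and it gives $\Gamma^\infty_{1/2}$.

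By Cartan's classification, the other spaces of large rank are
$$SU(n)/SO(n),\quad SU(2n)/Sp(n),\quad SO(2n)/U(n),\quad Sp(n)/U(n),$$
and the Grassmannians. We include the unoriented real Grassmannians. In all these cases $b_G$ induces the metric with $\mathrm{Ric}=1$.

Let $H'$ be the commutator subgroup of the identity component of $H$. Its simple factors have diverging rank, so it eventually acts trivially in every representation of bounded dimension. By the first fundamental theorem, tensors of bounded order over the standard representation that are fixed by $H'$ are eventually fixed by $H$. So only the trivial representation has $v(\sigma)>0$.

The group $H$ fixes no nonzero vector in the standard representation, so $W_1^H=0$. If $\theta$ is the Cartan involution, the entries of $x\theta(x)^{-1}$ are $H$-invariant quadratic polynomials, not all constant. So $W_2^H\ne0$. Lemma 3 gives $\lambda_1\to2$, and Theorem B gives the limit $\Gamma^\infty_{1/2}$.

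The scaled Frobenius metric on a Grassmannian is $1+o(1)$ times the metric induced by $b_G$. The last assertion of part 2 follows from the fixed-$n$ theorem of [ST] by a diagonal argument.

**Part 3.** Suppose first that $\alpha<1$. The stabilizer is a classical group of size $N-n\to\infty$, so only the trivial representation occurs. We compute $\lambda_1$.

A tangent vector has a skew-Hermitian $n\times n$ block $A$ and an $(N-n)\times n$ block $B$. Its squared length is $\beta N(|A|^2+|B|^2)$. Up to a factor $1+o(1)$, its squared length in the normal metric is
$$\tfrac{\beta N}2\big(|A|^2+2|B|^2+t\big).$$
Here $t=|\operatorname{tr}A|^2/(N-n)\le\frac n{N-n}|A|^2$ if $\mathbb F=\mathbb C$, and $t=0$ otherwise. So our metric lies between $1-\alpha-o(1)$ and $2+o(1)$ times the normal metric, and it is admissible. By Lemma 3, its eigenvalues on $\bigoplus_{k\ge2}W_k^H$ are at least $1-o(1)$.

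The space $W_1^H$ consists of the linear functions on $N\times n$ matrices. It is irreducible under the isometric action of $U^{\mathbb F}(N)\times U^{\mathbb F}(n)$, so $L$ is scalar on it. Summing over orthonormal coordinate functions shows that this scalar is
$$\frac{\dim V^{\mathbb F}_{N,n}}{\beta Nn}=1-\frac{n-1}{2N}-\frac1{\beta N}\longrightarrow1-\frac\alpha2 .$$
Theorem B gives the stated limit.

Now let $\alpha=1$. For every $\alpha'\in(0,1)$, the space $V^{\mathbb F}_{N,n}$ eventually dominates $V^{\mathbb F}_{N,\lfloor\alpha'N\rfloor}$. It is dominated by $SO(N)$, $SU(N)$ or $Sp(N)$ with the Frobenius metric. After scaling, that metric is $(2+o(1))b_G$, with limit $\Gamma_2^\infty$. Let $\alpha'\to1$.

**Part 4.** We first show that some factors of a model are redundant. Suppose $V_\sigma$ embeds equivariantly and isometrically in $V_{\sigma_1}\otimes\dots\otimes V_{\sigma_k}$, and that $1/v_\sigma\ge\sum_j1/v_{\sigma_j}$. We claim that $\sigma$ can be omitted as long as the $\sigma_j$ are kept.

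In a given chart, replace each coordinate of type $\sigma$ by
$$m^{-1/2}\sum_{l=1}^m\mathrm{proj}_{V_\sigma}(y_{1l}\otimes\dots\otimes y_{kl}),$$
using new independent coordinates $y_{jl}\in V_{\sigma_j}$. This map is equivariant. As $m\to\infty$, its law tends to the standard Gaussian law by the central limit theorem. The Gram matrix of its gradients tends in $L^2$ to $(\sum_j1/v_{\sigma_j})\mathrm{Id}$ by the law of large numbers. Lemma 1, followed by averaging over $K$, shows that every measurement of the original quotient is a limit of measurements of the new ones. This proves the claim.

For $T\subset SU(N)$, the coordinate characters have $v=1$. Every other type with $v>0$ has $v=1/k$, where $k$ is the least positive degree in which it occurs. It then embeds in a real tensor product of $k$ coordinate characters, so it can be omitted. Finally, any $m<N$ distinct coordinate characters map $T$ onto $U(1)^m$. This gives the stated product. ∎

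## 8. Proof of Proposition D

Let homogeneous manifolds $(M_N,\mu_N)$ converge weakly to $(X,d,\mu)$, where $X=\operatorname{supp}\mu$. Then they converge in the observable distance [S1]. So there are couplings of $\mu_N$ and $\mu$, and numbers $\varepsilon_N\to0$, such that every 1-Lipschitz function on either space is within Ky Fan distance $\varepsilon_N$ of one on the other.

Fix $x_0\in X$ and $r>0$. Let $x_1,\dots,x_m\in X$ be $15r$-separated. For $0\le j\le m$, let $u_j$ be a 1-Lipschitz function on $M_N$ approximating $d(x_j,\cdot)$, and put $B_j=\{u_j<2r\}$. Then
$$\liminf_N\mu_N(B_j)\ge\mu(B(x_j,r))>0 .$$

Outside a set of measure $\varepsilon_N$, the coupling sends $B_0$ into $B(x_0,2r+\varepsilon_N)$. Hence, for large $N$, every 1-Lipschitz function on $M_N$ has oscillation at most $5r$ on $B_0$, after removing a set of measure at most $2\varepsilon_N$.

Averaging over the isometry group gives isometries $h_j$ with
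$$\mu_N(h_jB_0\cap B_j)\ge\mu_N(B_0)\,\mu_N(B_j).$$
Applying the oscillation bound to $u_j\circ h_j$, we find that $u_j<7r$ on $h_jB_0$ outside a set of measure $o(1)$. The sets $\{u_j<7r\}$, $1\le j\le m$, are disjoint up to measure $o(1)$. Therefore $m\,\mu(B(x_0,r))\le1$.

So $X$ is totally bounded. It is complete, hence compact. ∎
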